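\documentclass[11pt,a4paper]{amsart}

\usepackage[textwidth=15.3cm, centering]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black,bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}

\newcommand{\F}{\mathbb{F}}

\title[Markoff divisibility via reciprocals]{A Short Proof of Divisibility by $p$ for Markoff-like Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of the theorem of de Courcy-Ireland, Litman, and Mizuno that $p$ divides the size of each non-trivial orbit on most Markoff-like surfaces over $\mathbb{F}_p$.
    A summation due to D.E. Martin, taken only over the points where it is defined, expresses the size of an orbit mod $p$ through sums of reciprocals on the coordinate planes.
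    By Vieta's rules, the two sums on each plane satisfy two linear equations.
    Both the generic and the special cases of the theorem can be read off from these equations.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The cubic equation
\begin{equation} \label{eqn:family}
x_1^2 + x_2^2 + x_3^2 + a_1x_2x_3+a_2x_1x_3+a_3x_1x_2 = sx_1x_2x_3, \qquad s=3+a_1+a_2+a_3,
\end{equation}
was introduced by Gyoda and Matsushita \cite{GM} as a deformation of Markoff's equation \cite{Markoff}, which is the case $a=(0,0,0)$.
Throughout, the letters $i,j,k$ stand for $1,2,3$ in some order.
Since (\ref{eqn:family}) is a monic quadratic in $x_i$, exchanging its two roots gives an involution on the set of solutions:
\begin{equation} \label{eqn:move}
m_i: x_i \mapsto x_i' = -x_i + sx_jx_k - a_jx_k - a_kx_j,
\end{equation}
with $x_j$ and $x_k$ unchanged.
We take the parameters and the solutions in $\F_p$, and consider the orbits of the group generated by the moves $m_1$, $m_2$, $m_3$.
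The origin forms an orbit by itself, and the other orbits are called non-trivial.

For Markoff's equation and $p \geq 5$, Chen \cite{Chen} proved that $p$ divides the size of each non-trivial orbit.
Bourgain, Gamburd, and Sarnak \cite{BGS} had found an orbit missing fewer than $p$ points when $p$ is large, so for such primes it is the only non-trivial one.
A recent preprint of Jabara \cite{Jabara} treats all $p \geq 5$.
An elementary proof of Chen's congruence was found by Martin \cite{Martin}, and de Courcy-Ireland, Litman, and Mizuno extended it to (\ref{eqn:family}).
The purpose of this note is to give a simpler proof of their result \cite[Theorem 1.1]{CLM}.

\begin{theorem}[de Courcy-Ireland--Litman--Mizuno] \label{thm:main}
Let $p$ be an odd prime, and let $a_1,a_2,a_3 \in \F_p$ satisfy $s \neq 0$. Suppose that either
\begin{enumerate}
\item[(a)] $a_i^2 \neq 4$ for all $i$, or
\item[(b)] $a_i^2=4$ and $2a_{i-1}=a_ia_{i+1}$ for some $i$, with indices taken modulo $3$.
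\end{enumerate}
Then $p$ divides the size of every non-trivial orbit.
\end{theorem}

The theorem is stated in \cite{CLM} for $p \geq 5$, but the proof below needs only $p \neq 2$.
Section~\ref{sec:counter} recalls why the hypotheses are needed, including $s \neq 0$ in case (b).
Kingsbury-Neuschotz \cite{KN} has used the theorem to show that, for large $p$, there is exactly one non-trivial orbit in case (a), and there are exactly two or four in case (b).

\subsection{Relation to earlier proofs}

Martin's idea is to sum the functions $x_i/(x_jx_k)$ over an orbit.
Their counterparts in \cite{CLM} are
\[
\Delta_i(x) = \frac{x_i}{x_jx_k} + \frac{1}{2}\Big(\frac{a_j}{x_j}+\frac{a_k}{x_k}\Big),
\]
which satisfy $\Delta_1+\Delta_2+\Delta_3=s$ and $\Delta_i+\Delta_i\circ m_i=s$.
Both papers extend their functions to points with a zero coordinate so that these identities remain true.
For Markoff's equation, constant values suffice.
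For (\ref{eqn:family}), the extension takes up most of the proof in \cite{CLM}, which is the only earlier proof known to us.
There the locus $x_i=0$ is parametrised by the roots of $r^2+a_ir+1$ and divided into cycles of a dihedral group.
One determines when these cycles degenerate, defines the missing values recursively along each cycle, and checks by a geometric series that the recursion closes up \cite[Proposition 1.3, Lemma 2.1, Propositions 2.2 and 2.3]{CLM}.

Two observations replace this construction.
First, no extension is needed: summing each function over its own domain gives an exact formula for $s$ times the size of an orbit, valid for all parameters (Proposition~\ref{prop:size}).
Second, on the locus $x_i=0$, the moves $m_j$ and $m_k$ act linearly on the \emph{reciprocals} $1/x_j$ and $1/x_k$.
The terms of the formula are therefore governed by a $2 \times 2$ linear system of determinant $4-a_i^2$ (Proposition~\ref{prop:linear}), and nothing needs to be known about the cycles.

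The summand in Proposition~\ref{prop:size} equals $s-2\Delta_i$, so at points with no zero coordinate our calculation is that of \cite{Martin} and \cite{CLM}.
The cancellation that we deduce from the linear system corresponds to the one obtained cycle by cycle in \cite[Proposition 2.3]{CLM}.
As in the account of Martin's proof in \cite[Lemma 2.1]{Jabara}, we reindex sums by a move, so its fixed points need no separate treatment.
No result from these papers is assumed.

\section{Divisibility of orbit sizes} \label{sec:proof}

Fix a non-trivial orbit $O$.
If $x_i=x_j=0$, then (\ref{eqn:family}) reads $x_k^2=0$.
Hence a point of $O$ has at most one zero coordinate, and we may define
\[
Z_i = \{x \in O : x_i=0\}, \qquad
S_{ij} = \sum_{x \in Z_i} \frac{1}{x_j}, \qquad
T_i = a_jS_{ij}+a_kS_{ik}.
\]
All sums are taken in $\F_p$, and an empty sum is $0$.

\begin{proposition} \label{prop:size}
For any parameters, $s|O| = T_1+T_2+T_3$.
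\end{proposition}

\begin{proof}
The move $m_i$ does not change $x_j$ or $x_k$, so it permutes the points of $O$ with $x_jx_k \neq 0$.
Thus $x_i'/(x_jx_k)$ and $x_i/(x_jx_k)$ have the same sum over these points. By (\ref{eqn:move}),
\[
0 = \sum_{\substack{x \in O \\ x_jx_k \neq 0}} \frac{x_i'-x_i}{x_jx_k}
= \sum_{\substack{x \in O \\ x_jx_k \neq 0}} \Big( s - \frac{a_j}{x_j} - \frac{a_k}{x_k} - \frac{2x_i}{x_jx_k} \Big).
\]
Add these equations for $i=1,2,3$.
A point with no zero coordinate occurs in all three, and by (\ref{eqn:family}) it contributes
\[
3s - 2\Big( \frac{a_1}{x_1}+\frac{a_2}{x_2}+\frac{a_3}{x_3} + \frac{x_1^2+x_2^2+x_3^2}{x_1x_2x_3} \Big) = 3s-2s = s.
\]
A point of $Z_i$ occurs only in the $i$th equation, where it contributes $s-a_j/x_j-a_k/x_k$.
The total is $0=s|O|-T_1-T_2-T_3$.
\end{proof}

\subsection{Vanishing coordinates}

The sums $S_{ij}$ and $S_{ik}$ are related by the two moves that preserve $Z_i$.

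\begin{proposition} \label{prop:linear}
For any parameters, $2S_{ij} = -a_iS_{ik}$ and $2S_{ik} = -a_iS_{ij}$.
\end{proposition}

\begin{proof}
For $x \in Z_i$, equation (\ref{eqn:family}) shows that $x_j$ and $x_j'$ are the roots of $t^2+a_ix_kt+x_k^2$, where $x_k \neq 0$.
By Vieta's rules,
\[
\frac{1}{x_j}+\frac{1}{x_j'} = \frac{x_j+x_j'}{x_jx_j'} = \frac{-a_ix_k}{x_k^2} = -\frac{a_i}{x_k}.
\]
Since $m_j$ permutes $Z_i$, summing over $Z_i$ gives the first equation.
Exchanging $j$ and $k$ gives the second.
\end{proof}

\subsection{Completing the proof}

Eliminating $S_{ik}$ by Proposition~\ref{prop:linear}, we obtain
\begin{equation} \label{eqn:factors}
(4-a_i^2)\,S_{ij} = 0, \qquad 2T_i = (2a_j-a_ia_k)\,S_{ij}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (\ref{eqn:factors}), we have $T_i=0$ whenever $a_i^2 \neq 4$ or $2a_j=a_ia_k$.
In case (a), the first condition holds for every $i$.
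In case (b), rotate the indices so that $a_1^2=4$ and $2a_3=a_1a_2$.
Multiplying the last equation by $a_1/2$ gives $2a_2=a_1a_3$ as well.
Hence the second condition holds for $(i,j,k)=(1,3,2)$, $(2,3,1)$, and $(3,2,1)$.

In both cases $T_1=T_2=T_3=0$, so $s|O|=0$ in $\F_p$ by Proposition~\ref{prop:size}.
Since $s \neq 0$, it follows that $p$ divides $|O|$.
\end{proof}

The proof uses only that $O$ is finite and that $2s \neq 0$ in the ground field.
The theorem therefore holds for finite orbits over any field of odd characteristic $p$.
In characteristic $0$, the same hypotheses imply that every non-trivial orbit is infinite.

\subsection{Example}

For Markoff's equation each $T_i$ is zero by definition, so Proposition~\ref{prop:size} alone gives Chen's congruence.
For other parameters there is cancellation between different points.
Take $a=(1,1,1)$ and $p=7$.
The moves $m_2$ and $m_3$ permute the six solutions
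\[
(0,1,2), \quad (0,4,2), \quad (0,4,1), \quad (0,2,1), \quad (0,2,4), \quad (0,1,4).
\]
Their contributions $1/x_2+1/x_3$ to $T_1$ are $5,6,3,5,6,3$.
None of these vanishes, but their sum is $28 \equiv 0 \bmod 7$.

\section{Counterexamples} \label{sec:counter}

This section is not needed for the proof. It shows that the hypotheses of Theorem~\ref{thm:main} cannot be dropped, using fixed points of the kind noted in \cite[Section 1]{CLM}.

Let $a_1=2\sigma$ with $\sigma=\pm 1$.
For each $t \neq 0$, the point $(0,t,-\sigma t)$ solves (\ref{eqn:family}) and is fixed by $m_2$ and $m_3$.
The remaining move gives
\[
x_1' = -\sigma t\,(st-a_2+\sigma a_3),
\]
so this point forms an orbit of size $1$ exactly when $st=a_2-\sigma a_3$.

If $s \neq 0$ and both (a) and (b) fail, then after rotating the indices we have $a_1=2\sigma$ and $a_2 \neq \sigma a_3$, so there is such a value of $t$.
Thus, for $s \neq 0$, the condition ``(a) or (b)'' is necessary as well as sufficient.
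The assumption $s \neq 0$ is also needed in case (b): the parameters $a=(2,-5/2,-5/2)$ satisfy (b) and $s=0$, and every point $(0,t,-t)$ is then fixed.

Even when (a) and (b) fail, Proposition~\ref{prop:size} and (\ref{eqn:factors}) give
\[
2s|O| = \sum_{i \,:\, a_i^2=4} (2a_{i-1}-a_ia_{i+1}) \sum_{x \in Z_i} \frac{1}{x_{i-1}}.
\]
For $s \neq 0$, a non-trivial orbit of size prime to $p$ must therefore contain a point with $x_i=0$ for some $i$ with $a_i^2=4$ and $2a_{i-1} \neq a_ia_{i+1}$.

\subsection{Example: $(2,2,-2)$}

Here $s=5$. Let $p \geq 7$ and $t=3/s$.
One of the small orbits listed in \cite[Section 5.1]{CLM} is
\[
O = \{ (t,t,-t), \ (0,t,-t), \ (t,0,-t), \ (t,t,0) \}.
\]
Each $Z_i$ is a single point and each $T_i$ equals $4/t$.
Hence $T_1+T_2+T_3=12/t=4s$, in agreement with Proposition~\ref{prop:size}.

\end{document}
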